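\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\CA}{\text{-}\mathsf{CA}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\gd}[1]{\ulcorner #1\urcorner}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Ramsey-like theorems for $\alpha$-large sets]{Ramsey-like theorems for $\alpha$-large sets\\ at every countable level}
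\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B30 (primary), 03D30, 03D55, 05D10 (secondary)}
\keywords{Reverse mathematics, Ramsey theory, thin sets, barriers, Weihrauch degrees}

\begin{document}

\begin{abstract}
We prove in $\RCA$ that, for every infinite well-order $\alpha$ and every system of fundamental sequences, Ramsey's theorem for exactly $\alpha$-large sets is equivalent to closure under the $\alpha$-th Turing jump. The same holds for the free set theorem, for the thin set theorem and, when $\alpha>\omega$, for the rainbow Ramsey theorem. The equivalence was known for Ramsey's theorem below $\Gamma_0$, with one particular system of fundamental sequences, and for free and thin sets at $\alpha=\omega$. We also determine the Weihrauch degree of Ramsey's theorem at each infinite computable level: for $\lambda$ a limit, the theorem for exactly $(\lambda+n)$-large sets and $k$ colors is equivalent to $\RT^{n+1}_k$ applied after the $\lambda$-th jump.
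\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem extends from sets of a fixed size to families of finite sets of unbounded size, by a theorem of Nash-Williams \cite{NW}. For all barriers at once the extension is equivalent to $\ATR$ (see \cite{Marcone}). To stratify it by ordinals one uses the largeness notions of Ketonen and Solovay \cite{KS}. Given fundamental sequences, a finite set $\{x_0<\dots<x_l\}$ is \emph{exactly $\alpha$-large}, or \emph{$\alpha$-size}, if the descent $\alpha,\alpha[x_0],\alpha[x_0][x_1],\dots$ first reaches $0$ at $x_l$. Ramsey's theorem for $k$-colorings of these sets is denoted by $\RT^{!\alpha}_k$.

Carlucci and Zdanowski \cite{CZ} showed that $\RT^{!\omega}_2$ is equivalent to closure under the $\omega$-th jump, and conjectured the analogous equivalence for every countable ordinal. Carlucci, Volpi and Zdanowski \cite{CVZ} treated each $\alpha<\Gamma_0$ separately, by an induction in the metatheory, for the nested system of fundamental sequences of \cite{MMV}.

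Three consequences of Ramsey's theorem have been studied in the same setting: the free set theorem $\FS$, the thin set theorem $\TS$ and the rainbow Ramsey theorem $\RRT$. In a fixed finite dimension none of them codes the halting set \cite{Wang}. Carlucci, Gjetaj, Le Hou\'erou and Patey \cite{CGLP} proved that $\FS^{!\omega}$ and $\TS^{!\omega}$ code the $\omega$-th jump and imply $\ACA^+$, whereas $\RRT^{!\omega}_2$ does not imply $\ACA$. At higher levels, Carlucci and Gjetaj \cite{CG} constructed computable instances with no solution below a given transfinite jump. They left open whether instances can code such jumps, and the reverse mathematics of these principles above $\omega$ is also raised as a question in \cite{CVZ}.

Our main result determines the strength of all four principles.

\begin{theorem}[Main theorem]\label{thm:main}
$\RCA$ proves the following. Let $\alpha$ be an infinite well-order with any system of fundamental sequences, and let $k\geq2$. Then these are equivalent:
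\begin{enumerate}
\item every set has an $\alpha$-th Turing jump;
\item $\RT^{!\alpha}_k$;
\item $\FS^{!\alpha}$;
\item $\TS^{!\alpha}$.
\end{enumerate}
If $\alpha>\omega$, they are also equivalent to
\begin{enumerate}
\setcounter{enumi}{4}
\item $\RRT^{!\alpha}_2$.
\end{enumerate}
\end{theorem}

This is a single theorem of $\RCA$, with $\alpha$ a set variable. No notation system, nestedness or Bachmann property is assumed. The equivalence of (1)--(4) holds more generally for all uniform fronts of rank $\alpha$ (Theorem \ref{thm:general}). By the results of \cite{Wang,CGLP} just quoted, the restrictions $\alpha\geq\omega$ and $\alpha>\omega$ are needed.

Reverse mathematics does not distinguish $\alpha$ from $\alpha+1$, nor two colors from three. Our second result works at that finer scale. Write $\RT^{n+1}_k\star\TJ_\lambda$ for the problem of taking the $\lambda$-th jump of the input and then solving an instance of $\RT^{n+1}_k$ computed from it.

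\begin{theorem}\label{thm:W}
For every computable limit ordinal $\lambda$, every $n\in\N$, every $k\geq2$ and every computable system of fundamental sequences,
\[
\RT^{!\lambda+n}_k\equiv_{\mathrm W}\RT^{n+1}_k\star\TJ_\lambda .
\]
\end{theorem}

Sharp degree bounds follow (Corollary \ref{cor:degrees}). For instance, \cite{CVZ} computes solutions to $\RT^{!\alpha}_k$ from the $(\alpha+1)$-th jump, and for infinite $\alpha$ this is optimal exactly when $\alpha$ is a successor.

The first level-by-level analysis of the barrier Ramsey theorem is due to Clote \cite{Clote84,Clote86}. He proved hyperarithmetical upper and lower bounds in terms of the order type, and showed that for limit $\lambda$ a canonical barrier of order type $\omega^\lambda$ codes $\emptyset^{(\lambda)}$. Our finite approximations to the jump hierarchy are a version of his generalized limit lemma and of the machines in \cite{CVZ}. Testing whether a gap is too short for a computation goes back to Jockusch \cite{Jockusch}, and several such tests are combined to handle thin sets in \cite{DDHMS,CP,CGLP}. The main new point in our lower bound is that the color depends only on the \emph{lowest} level at which a gap looks short. Errors at higher levels, where the jumps are not yet known to exist, then do no harm.

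The paper is organized as follows. Section \ref{sec:prelim} contains the definitions and two recursion lemmas. In Section \ref{sec:lower} we obtain jumps from thin sets and from rainbows. Section \ref{sec:upper} gives the upper bound, by an effective form of the ultrafilter proof of Ramsey's theorem, and completes the proof of the Main Theorem. Theorem \ref{thm:W} is proved in Section \ref{sec:W}. In Section \ref{sec:sharp} we treat ill-founded orders, and show that the Main Theorem fails for arbitrary barriers of height $\alpha$.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Simpson} for reverse mathematics and to \cite{BGP} for Weihrauch reducibility. Subsets of $\N$ are identified with their increasing enumerations, and $u\sqsubseteq s$ means that $u$ is an initial segment of $s$. We write $u\conc t$ and $u\conc x$ only when $u$ lies entirely below $t$ or $x$. For a family $F$ of finite sets, $F|X$ is the family of its members contained in $X$. Pairs $(a_0,b_0),(a_1,b_1),\dots$ are \emph{successive} if $a_0<b_0<a_1<b_1<\cdots$.

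\subsection{Ordinals and fundamental sequences}

Greek letters denote linear orders on subsets of $\N$ with a least element $0$, and elements of such orders. An element is identified with the set of its predecessors, so $\alpha$ is also the top element of $\alpha+1$. The number coding $\gamma$ is $\gd\gamma$, and the pairing function satisfies $\gd\gamma,e\leq\la\gamma,e\ra$. A \emph{limit} is a nonempty order without a greatest element. By $\alpha>\omega$ we mean that some $\beta<\alpha$ is infinite. The statement that $\alpha$ is a well-order is $\WO(\alpha)$.

$\ACA$ proves arithmetical transfinite induction along every well-order \cite[Lemma V.2.1]{Simpson}. It also proves that an infinite well-order has the form $\lambda+n$, where $\lambda$ is the limit consisting of the elements with infinitely many elements above them.

A \emph{system of fundamental sequences} on $\alpha$ consists of the set of successors $\leq\alpha$ and a function $(\beta,x)\mapsto\beta[x]$, for $\beta\leq\alpha$ and $x\in\N$. We require that $0[x]=0$, that $(\beta+1)[x]=\beta$, and that for limit $\beta$ the sequence $(\beta[x])_x$ is nondecreasing and cofinal in $\beta$. We put $\alpha[s]=\alpha[s_0]\cdots[s_{|s|-1}]$. In $\ACA$ every well-order has such a system: for limit $\beta$ take $\beta[x]=\max(\{0\}\cup\{\gamma<\beta:\gd\gamma<x\})$.

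\subsection{Transfinite Turing jumps}

For a set $Y$ let $Y_\gamma=\{e:\la\gamma,e\ra\in Y\}$ and $Y_{<\gamma}=\{\la\delta,e\ra\in Y:\delta<\gamma\}$.

\begin{definition}
$Y$ is the \emph{jump hierarchy on $\alpha$ over $Z$} if $Y=Y_{<\alpha}$ and $Y_\gamma=(Z\oplus Y_{<\gamma})'$ for all $\gamma<\alpha$. We then write $Z^{(\alpha)}=Z\oplus Y$. The statement that $Z^{(\alpha)}$ exists for all $Z$ is denoted by $\J(\alpha)$.
\end{definition}

On a well-order the hierarchy is unique, provably in $\ACA$. Up to the indexing of columns, $\RCA+\WO(\alpha)+\J(\alpha)$ is the system $\Pi^0_\alpha\CA$ of \cite{MM,CVZ}.

When $Z$ is fixed, we say that $e$ \emph{halts at level $\gamma$ over $W$} if $\{e\}^{Z\oplus W_{<\gamma}}(e)$ halts. A computation that halts within $z$ steps queries only numbers below $z$.

The next two lemmas are routine uses of the recursion theorem.

\begin{lemma}[$\ACA$]\label{lem:rec}
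Let $\theta$ be an arithmetical formula and $\lambda$ a limit well-order. Let $Z$ compute $\lambda$, its successor function and its set of limit elements. If $Z^{(\lambda)}$ exists, then it uniformly computes a set $W$ such that $W_\beta=\{x:\theta(x,\beta,Z,W_{<\beta})\}$ for all $\beta<\lambda$.
\end{lemma}

\begin{proof}
Fix $m\geq1$ such that $(Z\oplus U)^{(m)}$ uniformly decides $\theta(x,\beta,Z,U)$. For $\beta=\mu+j$, with $\mu$ zero or a limit and $j\in\N$, put $\hat\beta=\mu+mj$. This map is $Z$-computable, $\hat\beta+m<\lambda$, and $\gamma<\beta$ implies $\hat\gamma+m\leq\hat\beta$.

By the recursion theorem there is an index $i$ that acts as follows on input $(\beta,x)$ with oracle $Z^{(\hat\beta+m)}$. It forms an index, relative to $Z^{(\hat\beta)}$, for the join $U$ of the functions $\{i\}^{Z^{(\hat\gamma+m)}}(\gamma,\cdot)$ with $\gamma<\beta$. It then uses the last $m$ columns of its oracle to decide $\theta(x,\beta,Z,U)$. By arithmetical transfinite induction all these functions are total and define sets $W_\beta$ as required.
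\end{proof}

\begin{corollary}[$\ACA$]\label{cor:tail}
If $\lambda$ is a limit well-order and $n\in\N$, then $\J(\lambda)$, $\J(\lambda+n)$ and $\J(\lambda+\omega)$ are equivalent.
\end{corollary}

\begin{proof}
Hierarchies restrict to initial segments, so it suffices to derive $\J(\lambda+\omega)$ from $\J(\lambda)$. As $\omega$ is an initial segment of $\lambda$, we have $\J(\omega)$. By Lemma \ref{lem:rec}, a hierarchy on $\lambda$ can therefore be continued for $\omega$ more steps.
\end{proof}

\begin{lemma}[$\ACA$]\label{lem:modulus}
Let $\lambda$ be a well-order, $Z$ a set and $f\colon\lambda\times\N\to\N$. Suppose that, whenever $\beta<\lambda$ and the hierarchy $Y$ on $\beta$ over $Z$ exists, every $e$ that halts at level $\beta$ over $Y$ does so within $f(\beta,e)$ steps. Then $Z^{(\lambda)}$ exists and is uniformly computable from $Z$, $\lambda$ and $f$.
\end{lemma}

\begin{proof}
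Define a partial function $\chi$ by the recursion theorem. To compute $\chi(\beta,e)$, run $e$ at level $\beta$ for $f(\beta,e)$ steps, answering a query about $\la\gamma,i\ra$ with $\gamma<\beta$ by calling $\chi(\gamma,i)$. Output $1$ if the run halts and $0$ otherwise. By arithmetical transfinite induction $\chi$ is total, so it defines a set $Y$. If $Y_{<\beta}$ is the hierarchy on $\beta$, then the hypothesis gives $Y_\beta=(Z\oplus Y_{<\beta})'$. A second induction shows that $Y$ is the hierarchy on $\lambda$.
\end{proof}

\subsection{Clocks and fronts}

It is convenient to retain only the descent $u\mapsto\alpha[u]$ from a system of fundamental sequences.

\begin{definition}
A \emph{clock on $\alpha$} is a function $\sigma\colon[\N]^{<\omega}\to\alpha+1$ such that $\sigma(\emptyset)>0$, $\sigma(u\conc x)<\sigma(u)$ if $\sigma(u)>0$, and $\sigma(u\conc x)=0$ if $\sigma(u)=0$. Its \emph{front} $F_\sigma$ is the family of $\sqsubseteq$-minimal sets $s$ with $\sigma(s)=0$.

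The clock is \emph{uniform of rank $\alpha$} if $\sigma(\emptyset)=\alpha$ and, whenever $\sigma(u)>0$, the function $x\mapsto\sigma(u\conc x)$ is nondecreasing and takes a value $\geq\gamma$ for each $\gamma<\sigma(u)$.
\end{definition}

This is a variant of the uniform families of Pudl\'ak and R\"odl \cite{PR}. If $\alpha$ is a well-order, then every infinite set has exactly one initial segment in $F_\sigma$. The clock $u\mapsto\alpha[u]$ is uniform of rank $\alpha$, and its front is the family $[\N]^{!\alpha}$ of $\alpha$-size sets.

\subsection{Ramsey-like principles}

Let $c\colon F_\sigma|X\to\N$. An infinite $H\subseteq X$ is
\begin{itemize}
\item \emph{homogeneous} if $c$ takes at most one value on $F_\sigma|H$;
\item \emph{thin} if $c$ omits some value $m\in\N$ on $F_\sigma|H$;
\item \emph{free} if $c(s)\notin H\setminus s$ for all $s\in F_\sigma|H$;
\item a \emph{rainbow} if $c$ is injective on $F_\sigma|H$.
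\end{itemize}
$\RT^\sigma_k$ says that, for every infinite $X$, every coloring of $F_\sigma|X$ with values below $k$ has a homogeneous set. $\TS^\sigma$ and $\FS^\sigma$ say that every coloring has a thin set and a free set, respectively. $\RRT^\sigma_2$ says that every \emph{$2$-bounded} coloring, that is, one using each color at most twice, has a rainbow. For the clock $u\mapsto\alpha[u]$ we use the superscript $!\alpha$.

Over $\RCA$, each of $\RT^\sigma_2$ and $\FS^\sigma$ implies $\TS^\sigma$. For the first, color $s$ according to whether $c(s)=0$. For the second, remove the least element from a free set.

\section{Lower bound}\label{sec:lower}

All the instances constructed in this section have domain $X=\N$.

\subsection{Changing the clock}

A uniform clock can simulate any other clock on the same order. This lets us design our own fronts and ignore the given fundamental sequences.

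\begin{lemma}[$\RCA$]\label{lem:transfer}
Let $\alpha$ be a well-order, $\rho$ a uniform clock of rank $\alpha$, $\sigma$ a clock on $\alpha$, and $c\colon F_\sigma\to\N$. There is a coloring $d$ of $F_\rho$, whose values are $0$ or values of $c$, such that for every infinite $H$ there is an infinite $G$ with
\[
c(F_\sigma|G)\subseteq d(F_\rho|H).
\]
The coloring $d$ is uniformly computable from $\alpha,\rho,\sigma,c$, and $G$ is uniformly computable from $\alpha,\rho,\sigma,H$.
\end{lemma}

\begin{proof}
We define $0=n_0<n_1<\cdots$, and set $\pi(x)=i$ for $n_i\leq x<n_{i+1}$. Call a set \emph{spread} if $\pi$ is positive on it and $\pi(y)\geq\pi(x)+2$ for any two of its elements $x<y$. Given $n_0,\dots,n_i$, let $n_{i+1}>n_i$ be least such that
\[
\rho(u\conc n_{i+1})\geq\sigma(\pi(u)\conc(i+1))
\]
for every spread $u\subseteq[0,n_i)$ with $\rho(u)\geq\sigma(\pi(u))>0$. It exists because $\rho$ is uniform and there are finitely many such $u$.

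If $u\conc x$ is spread and $\pi(x)=i+1$, then $u\subseteq[0,n_i)$ and $x\geq n_{i+1}$. Hence, by induction on $|s|$, we have $\rho(s)\geq\sigma(\pi(s))$ for every spread $s$. For spread $s\in F_\rho$, the set $\pi(s)$ therefore has an initial segment $v\in F_\sigma$, and we put $d(s)=c(v)$. For the other $s\in F_\rho$ we put $d(s)=0$.

Given $H$, compute an infinite spread $H_0\subseteq H$ and let $G=\pi(H_0)$. Let $v\in F_\sigma|G$, say $v=\pi(u)$ with $u\subseteq H_0$. Extend $u$ by all the larger elements of $H_0$, and let $s\in F_\rho$ be an initial segment of the result. The initial segment of $\pi(s)$ in $F_\sigma$ is $\sqsubseteq$-comparable with $v$, so it equals $v$. Thus $d(s)=c(v)$.
\end{proof}

\subsection{The first jump}

We begin with a simple case of the construction, which can be verified in $\RCA$.

\begin{lemma}[$\RCA$]\label{lem:first}
Let $\alpha$ be an infinite well-order and $Z$ a set. There are a clock $\sigma$ on $\alpha$ and $c\colon F_\sigma\to\N$ such that, if $G$ is thin for $c$, then $Z'$ exists and is computable from $Z\oplus G$.
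\end{lemma}

\begin{proof}
For each $x$ find a descending chain of $2x+4$ elements of $\alpha$ that ends in $0$. Let $\sigma(\emptyset)=\alpha$, and let $\sigma$ run through this chain on the sets with minimum $x$. Then $F_\sigma$ consists of the sets
\[
s=\la x,a_0,b_0,\dots,a_x,b_x,z\ra .
\]
Call $(a,b)$ \emph{short} if, for some $e<a$, the computation $\{e\}^Z(e)$ halts but not within $b$ steps. Say that it \emph{looks short} if some such computation halts within $z$ steps. Let $c(s)$ be the largest $j\leq x$ such that either all or none of $(a_0,b_0),\dots,(a_j,b_j)$ look short.

Let $G$ omit the color $m$, and fix $x\in G$ with $x>m$. Suppose that $G$ contains $m+1$ successive short pairs above $x$. Follow them by a pair from $G$ that is not short; it exists by bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding. Add arbitrary pairs from $G$ until there are $x+1$, and then a large enough $z\in G$. The resulting set has color $m$, a contradiction.

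So among any $m+1$ successive pairs of $G$ above $x$, one is not short. Hence the $(2m+2)$-th element of $G$ above $\max(x,e)$ bounds the halting time of $\{e\}^Z(e)$, if that computation halts.
\end{proof}

\subsection{Approximating a jump hierarchy}\label{ssec:approx}

In this subsection and the next we work in $\ACA$, and fix a limit well-order $\lambda$ and a set $Z$. Let
\[
D(x)=\{\gamma<\lambda:\gd\gamma<x\},
\]
and let $\beta_x<\lambda$ be the least ordinal above all members of $D(x)$. Define finite sets $V^t$ by recursion on $|t|$. Put $V^\emptyset=\emptyset$ and
\[
V^{\la z\ra\conc t}=\{\la\gamma,e\ra<z:\gamma<\lambda\text{ and $e$ halts at level $\gamma$ over $V^t$ within $z$ steps}\}.
\]

Say that $t$ \emph{exhausts} $\beta$ if there is no sequence $\beta>\gamma_0>\dots>\gamma_{|t|-1}$ with $\gamma_i\in D(t_i)$ for all $i$. The empty set exhausts nothing, and a set that exhausts $\beta$ exhausts all smaller ordinals. Let $E_\beta$ be the family of $\sqsubseteq$-minimal sets that exhaust $\beta$.

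The family $E_\beta$ is the front of a clock $\epsilon_\beta$ on $\beta+1$. Indeed, put $\epsilon_\beta(\emptyset)=\beta+1$, and $\epsilon_\beta(t)=0$ if $t$ exhausts $\beta$. Otherwise put $\epsilon_\beta(t)=\gamma+1$, where $\gamma$ is the largest last term of a sequence as above.

If the hierarchy $Y$ on $\gamma$ over $Z$ exists, call $(a,b)$ \emph{$\gamma$-short} if some $e<a$ halts at level $\gamma$ over $Y$, but not within $b$ steps. Say that $(a,b)$ \emph{looks $\gamma$-short to} $\la z\ra\conc t$ if some $e<a$ halts at level $\gamma$ over $V^t$ within $z$ steps, but not within $b$ steps. The second notion is decidable from $Z$ and $\lambda$, and makes sense whether or not any hierarchy exists.

\begin{lemma}[$\ACA$]\label{lem:approx}
Let $\beta\leq\beta'<\lambda$, and suppose that the hierarchy $Y$ on $\beta$ over $Z$ exists. For every infinite $H$ and every $N$ there is $r=\la z\ra\conc t\in E_{\beta'}|H$ with $z>N$ such that:
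\begin{enumerate}
\item $V^t_{<\beta}$ and $Y$ agree below $z$;
\item if $a<b\leq N$, $\gamma\leq\beta$ and $\gamma\in D(N)$, then $(a,b)$ looks $\gamma$-short to $r$ if and only if it is $\gamma$-short.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $(a,b)$ \emph{wide} if it is not $\gamma$-short for any $\gamma\leq\beta$ in $D(a)$. For each $a$ this holds for all large $b$. Choose an infinite subset of $H$, with minimum $z>N$, such that $(N,z)$ and all pairs of consecutive elements are wide. Let $r=\la z\ra\conc t$ be its initial segment in $E_{\beta'}$.

We claim that if a final segment $\la y\ra\conc u$ of $r$ exhausts some $\delta\leq\beta$, then $V^u_{<\delta}$ and $Y_{<\delta}$ agree below $y$. We use induction on $|u|$. Let $\la\gamma,e\ra<y$ with $\gamma<\delta$. Then $\gamma\in D(y)$, so $u$ exhausts $\gamma$. In particular $u$ is nonempty, say $u=\la y'\ra\conc u'$. By the inductive hypothesis, $V^{u'}_{<\gamma}$ and $Y_{<\gamma}$ agree below $y'$. Hence $\la\gamma,e\ra\in V^u$ if and only if $e$ halts at level $\gamma$ over $Y$ within $y'$ steps. As $(y,y')$ is wide, this is equivalent to $\la\gamma,e\ra\in Y$. The claim follows.

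Since $r$ exhausts $\beta$, the claim gives (1). Item (2) follows from (1) and the wideness of $(N,z)$.
\end{proof}

\subsection{Coding jumps into thin sets}

Let $P$ be a set that computes $Z$, $\lambda$ and the successor function of $\lambda$.

\begin{theorem}[$\ACA$]\label{thm:thin}
There are a clock $\sigma$ on $\lambda$ and a coloring $c\colon F_\sigma\to\N$, uniformly computable from $P$, such that if $G$ is thin for $c$, then $Z^{(\lambda)}$ exists and is computable from $P\oplus G$.
\end{theorem}

\begin{proof}
The front consists of the sets
\[
s=\la x,a_0,b_0,\dots,a_x,b_x\ra\conc r,\qquad r\in E_{\beta_x}.
\]
Its clock starts at $\lambda$ and takes the value $\beta_x+2x+3<\lambda$ at $\la x\ra$. It drops by one at each of the next $2x+2$ entries, and then follows $\epsilon_{\beta_x}$.

The \emph{apparent type} of $(a_i,b_i)$ in $s$ is the least $\gamma\in D(x)$ such that the pair looks $\gamma$-short to $r$, or $\infty$ if there is none. Let $c(s)$ be the largest $j\leq x$ such that $(a_0,b_0),\dots,(a_j,b_j)$ have the same apparent type.

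Let $G$ omit the color $m$. Given $\beta<\lambda$ and $e$, let $x$ be the least element of $G$ with $x>m$ and $\beta\in D(x)$. Let $f(\beta,e)$ be the $(2mx+2)$-th element of $G$ above $\max(x,e)$. It suffices to show that $f$ satisfies the hypothesis of Lemma \ref{lem:modulus}.

Suppose that the hierarchy $Y$ on $\beta$ exists, and that $e$ halts at level $\beta$ over $Y$ but not within $f(\beta,e)$ steps. Then the first $2mx+2$ elements of $G$ above $\max(x,e)$ form $mx+1$ successive $\beta$-short pairs. The \emph{type} of such a pair is the least $\gamma\leq\beta$ in $D(x)$ for which it is $\gamma$-short. There are at most $x$ types, so some $m+1$ of the pairs have the same type $\gamma\leq\beta$. List them in order as $(a_0,b_0),\dots,(a_m,b_m)$.

Above them choose $(a_{m+1},b_{m+1})$ in $G$ that is not $\delta$-short for any $\delta\leq\beta$ in $D(x)$. Continue with arbitrary successive pairs from $G$ up to $(a_x,b_x)$. Finally take $r\in E_{\beta_x}|G$ from Lemma \ref{lem:approx}, with $\beta'=\beta_x$ and $N=b_x$. In the resulting set the first $m+1$ pairs have apparent type $\gamma$, while the next has apparent type greater than $\beta$ or equal to $\infty$. So this set has color $m$, a contradiction.
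\end{proof}

\begin{corollary}[$\RCA$]\label{cor:thin}
If $\alpha$ is an infinite well-order and $\rho$ is a uniform clock of rank $\alpha$, then $\TS^\rho$ implies $\J(\alpha)$.
\end{corollary}

\begin{proof}
Lemmas \ref{lem:transfer} and \ref{lem:first} give $\ACA$. Write $\alpha=\lambda+n$ with $\lambda$ a limit. A clock on $\lambda$ is a clock on $\alpha$, so Lemma \ref{lem:transfer} and Theorem \ref{thm:thin} give $\J(\lambda)$. Now apply Corollary \ref{cor:tail}.
\end{proof}

\subsection{Coding jumps into rainbows}

In finite dimensions, $\RRT^{n+1}_2$ implies $\TS^n$ (see \cite{Patey}). We perform that reduction at the first successor ordinal met in the descent from $\alpha$.

\begin{lemma}[$\RCA$]\label{lem:rainbow}
Let $\alpha$ be a well-order with a system of fundamental sequences, and let $c_\beta\colon[\N]^{!\beta}\to\N$, for $0<\beta<\alpha$, be a sequence of colorings. There is a $2$-bounded coloring $d$ of $[\N]^{!\alpha}$, computable from these data, with the following property. If $H$ is a rainbow for $d$ and $0<\gamma<\alpha$, then for some $\beta$ with $\gamma\leq\beta<\alpha$ a tail of $H$ is thin for $c_\beta$.
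\end{lemma}

\begin{proof}
A \emph{stop} is a $\sqsubseteq$-minimal set $u$, possibly empty, such that $\alpha[u]$ is a successor. Let $s$ be $\alpha$-size. Suppose that $s=u\conc\la y\ra\conc t$, where $u$ is a stop and $\alpha[u]=\beta+1$ with $\beta>0$. Then $t$ is $\beta$-size. If moreover $c_\beta(t)=\la y',y\ra$ for some $y'<y$ above $u$, let $d(s)$ be the code of the $\alpha$-size set $u\conc\la y'\ra\conc t$. In all other cases let $d(s)$ be the code of $s$.

The set $u\conc\la y'\ra\conc t$ determines $u$ and $t$, and $c_\beta(t)$ determines $y$. So the code of a set is the color of at most one other set, and $d$ is $2$-bounded.

Let $H$ and $\gamma$ be given. Start with $u=\emptyset$. As long as $\alpha[u]$ is a limit, append the least possible $x\in H$ with $\alpha[u][x]>\gamma$. By $\WO(\alpha)$ this ends at a stop $u\subseteq H$, with $\alpha[u]=\beta+1$ and $\beta\geq\gamma$. Take $y'<y$ in $H$ above $u$. If some $\beta$-size $t\subseteq H$ above $y$ had $c_\beta(t)=\la y',y\ra$, then $u\conc\la y\ra\conc t$ and $u\conc\la y'\ra\conc t$ would have the same color under $d$. So the part of $H$ above $y$ is thin for $c_\beta$.
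\end{proof}

\begin{theorem}[$\RCA$]\label{thm:rainbow}
If $\alpha>\omega$ is a well-order with a system of fundamental sequences, then $\RRT^{!\alpha}_2$ implies $\J(\alpha)$.
\end{theorem}

\begin{proof}
Fix $Z$ and an infinite $\gamma<\alpha$. Take the clock on $\gamma$ and the coloring given by Lemma \ref{lem:first}. For each $\beta\geq\gamma$, transfer this coloring to a coloring $c_\beta$ of $[\N]^{!\beta}$ by Lemma \ref{lem:transfer}, and let the other $c_\beta$ be constant. By Lemma \ref{lem:rainbow}, $Z'$ exists. Thus $\ACA$ holds.

Now write each infinite $\beta<\alpha$ as $\lambda_\beta+n_\beta$, with $\lambda_\beta$ a limit. Redefine $c_\beta$ as the transfer to $[\N]^{!\beta}$ of the coloring of Theorem \ref{thm:thin} for $\lambda_\beta$ and $Z$. All these constructions are uniformly computable from one set $P$. Let $H$ be a rainbow for the coloring of Lemma \ref{lem:rainbow}. If $\mu<\alpha$ is a limit and $\beta\geq\mu$, then $\lambda_\beta\geq\mu$. Hence, for every limit $\mu<\alpha$, the set $Z^{(\mu)}$ exists and is computable from $P\oplus H$.

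If there is a largest limit $\mu<\alpha$, then $\alpha\leq\mu+\omega$. Since $Z$ was arbitrary, Corollary \ref{cor:tail} gives $\J(\alpha)$. Otherwise the limits are cofinal in $\alpha$. The hierarchies on them cohere by uniqueness. Their union is arithmetical in $P\oplus H$, because we can quantify over their indices, and it is the hierarchy on $\alpha$.
\end{proof}

\section{Upper bound}\label{sec:upper}

The ultrafilter proof of Ramsey's theorem colors a set $u$ with the color of almost all the sets $u\conc x$. Only countably many decisions of the ultrafilter are used. We make them in the order given by the clock, so that each ordinal costs one arithmetical step.

\begin{theorem}[$\ACA$]\label{thm:prehom}
Let $\alpha$ and the limit $\lambda$ be initial segments of a common well-order. Let $\sigma$ be a clock on $\alpha$, let $X$ be infinite and let $c\colon F_\sigma|X\to k$. Suppose that $Z$ computes these data and satisfies the hypotheses of Lemma \ref{lem:rec}, and that $Z^{(\lambda)}$ exists. Then $Z^{(\lambda)}$ uniformly computes an infinite $X_1\subseteq X$ and a $k$-coloring $\bar c$ of the finite sets $u\subseteq X$ with $\sigma(u)<\lambda$ such that
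\[
\bar c(u)=c(s)
\]
whenever $s\in F_\sigma|X_1$, $u\subseteq X_1$, $\sigma(u)<\lambda$, and $u$ and $s$ are $\sqsubseteq$-comparable.
\end{theorem}

\begin{proof}
If $\sigma(u)=0$, let $\bar c(u)=c(s)$, where $s$ is the initial segment of $u$ in $F_\sigma$. Let $U$ be the family of finite $u\subseteq X$ with $0<\sigma(u)<\lambda$. Well-order $U$ by $\prec$, comparing first the values of $\sigma$ and then the codes. For $u\in U$ and $i<k$ put
\[
A^i_u=\{x\in X:x\text{ is above }u\text{ and }\bar c(u\conc x)=i\},\qquad A_u=A_u^{\bar c(u)}.
\]
We define $\bar c$ on $U$ by the following rule:
\begin{quote}
$\bar c(u)$ is the least $i<k$ such that $A^i_u\cap\bigcap_{v\in E}A_v$ is infinite for every finite set $E$ of $\prec$-predecessors of $u$, and is $0$ if there is no such $i$.
\end{quote}

Let $W_\beta$ be the graph of $\bar c$ on the sets with clock value $\beta$. If $\sigma(u)=\beta>0$, then the sets $A^i_u$, and the sets $A_v$ with $\sigma(v)<\beta$, are uniformly computable from $Z\oplus W_{<\beta}$. Only finitely many $v\prec u$ have $\sigma(v)=\beta$. So $\bar c(u)=i$ says that some finite assignment of colors to $u$ and to these $v$ obeys the rule and gives $u$ the color $i$. This is arithmetical in $Z\oplus W_{<\beta}$. By Lemma \ref{lem:rec}, $\bar c$ exists and is uniformly computable from $Z^{(\lambda)}$.

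We show by induction along $\prec$ that the rule always finds a suitable $i$. Suppose that it does at all $v\prec u$. Then $X\cap\bigcap_{v\in E}A_v$ is infinite for each finite set $E$ of predecessors of $u$, by the rule at the largest member of $E$. If every $i<k$ failed at $u$, with witness $E_i$, then the infinite set $X\cap\bigcap_{i<k}\bigcap_{v\in E_i}A_v$ would meet each $A^i_u$ in a finite set. This is impossible, as the sets $A^i_u$ cover a tail of $X$.

So every finite intersection of sets $A_u$ is infinite. Define $X_1=\{h_0<h_1<\cdots\}$ by letting $h_j$ be the least element of $X$ above the earlier ones that belongs to $A_u$ for all $u\in U$ with $u\subseteq\{h_0,\dots,h_{j-1}\}$. Then $\bar c(u\conc x)=\bar c(u)$ whenever $u\in U$ and $u\conc x\subseteq X_1$. The conclusion follows by induction on $|s|-|u|$ if $u\sqsubseteq s$, and holds by definition if $s\sqsubseteq u$.
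\end{proof}

\begin{corollary}[$\RCA$]\label{cor:upper}
If $\alpha$ is an infinite well-order and $\J(\alpha)$ holds, then $\RT^\sigma_k$ holds for every clock $\sigma$ on $\alpha$ and every $k$.
\end{corollary}

\begin{proof}
$\J(\alpha)$ implies $\ACA$, and hence $\J(\alpha+\omega)$ by Corollary \ref{cor:tail}. Apply Theorem \ref{thm:prehom} with $\lambda=\alpha+\omega$ and $u=\emptyset$.
\end{proof}

The next proposition adapts known reductions \cite{CGHJ,Wang,CG}. A small change is needed because our fronts need not be antichains under inclusion.

\begin{proposition}[$\ACA$]\label{prop:free}
Let $\alpha$ be a well-order. If $\RT^\tau_2$ holds for every clock $\tau$ on $\alpha$, then $\FS^\sigma$ and $\RRT^\sigma_2$ hold for every clock $\sigma$ on $\alpha$.
\end{proposition}

\begin{proof}
Let $c\colon F_\sigma|X\to\N$. By thinning out $X$ we may assume that $c(s)\in X$ implies $c(s)\leq\max s$. Put
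\[
\tau(t)=\max\{\sigma(u):|u|=|t|\text{ and }u_i\leq t_i\text{ for all }i\}.
\]
Then $\tau$ is a clock on $\alpha$, we have $\tau\geq\sigma$, and lowering entries does not increase $\tau$.

Let $t\in F_\tau|X$, let $s$ be its initial segment in $F_\sigma$, and let $y=c(s)$. Call $t$ \emph{bad} if $y\in X\setminus t$. In that case $y<\max t$, so $(t\cup\{y\})\setminus\{\max t\}$ is entrywise at most $t$. It therefore has an initial segment $t'\in F_\tau|X$, and $\max t'<\max t$. By recursion on $\max t$, define $d(t)=1-d(t')$ if $t$ is bad, and $d(t)=0$ otherwise.

Let $H\subseteq X$ be homogeneous for $d$. Suppose that $s\in F_\sigma|H$ and $c(s)\in H\setminus s$. Extend $s$ to some $t\in F_\tau|H$. Since $c(s)\leq\max s$, the set $t$ is bad. Moreover $t'\subseteq H$ and $d(t')\neq d(t)$, a contradiction. So $H$ is free for $c$.

Now let $c$ be $2$-bounded. If there is $s'\not\subseteq s$ with $c(s')=c(s)$, put $g(s)=\min(s'\setminus s)$; otherwise put $g(s)=\min s$. Of two distinct sets, one is not contained in the other. So every free set for $g$ is a rainbow for $c$.
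\end{proof}

We can now prove the Main Theorem in a more general form.

\begin{theorem}[$\RCA$]\label{thm:general}
Let $\alpha$ be an infinite well-order, $\rho$ a uniform clock of rank $\alpha$, and $k\geq2$. Each of $\RT^\rho_k$, $\FS^\rho$ and $\TS^\rho$ is equivalent to $\J(\alpha)$. If $\alpha>\omega$, then so is $\RRT^{!\alpha}_2$, for any system of fundamental sequences.
\end{theorem}

\begin{proof}
$\J(\alpha)$ implies all these principles, by Corollary \ref{cor:upper} and Proposition \ref{prop:free}. Each of $\RT^\rho_k$ and $\FS^\rho$ implies $\TS^\rho$, which implies $\J(\alpha)$ by Corollary \ref{cor:thin}. The remaining implication is Theorem \ref{thm:rainbow}.
\end{proof}

\begin{corollary}
Over $\RCA$, $\ATR$ is equivalent to the statement that $\TS^{!\alpha}$ holds for all well-orders $\alpha>\omega$ with a system of fundamental sequences. The same is true for $\FS^{!\alpha}$, $\RRT^{!\alpha}_2$ and $\RT^{!\alpha}_2$.
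\end{corollary}

\begin{proof}
$\ATR$ proves $\J(\alpha)$ for all well-orders $\alpha$. Conversely, the case $\alpha=\omega+1$ gives $\ACA$. Then every well-order is an initial segment of a limit $\lambda>\omega$ with a system of fundamental sequences. So $\J(\lambda)$ holds, and Lemma \ref{lem:rec} gives arithmetical transfinite recursion.
\end{proof}

\section{Weihrauch degrees and sharp bounds}\label{sec:W}

In this section we work in the standard model. Fix a computable well-order $\alpha=\lambda+n$, with $\lambda$ a limit, whose successor function and set of limit elements are computable. Every infinite computable ordinal has such a presentation. Fix also $k\geq2$ and a computable uniform clock $\rho$ of rank $\alpha$.

An instance of $\RT^{n+1}_k\star\TJ_\lambda$ is a set $Z$ and an index for a Turing functional $\Phi$ such that $g=\Phi^{Z^{(\lambda)}}$ is a $k$-coloring of $[\N]^{n+1}$. A solution is $Z^{(\lambda)}$ together with an infinite homogeneous set for $g$. Theorem \ref{thm:W} is a special case of the following.

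\begin{theorem}\label{thm:Wgen}
$\RT^\rho_k\equiv_{\mathrm W}\RT^{n+1}_k\star\TJ_\lambda$. The reduction from right to left uses only instances with domain $\N$.
\end{theorem}

\begin{proof}
Given $c\colon F_\rho|X\to k$, let $Z=X\oplus c$ and apply Theorem \ref{thm:prehom}. Every $u$ of size $n+1$ has $\rho(u)<\lambda$. So $Z^{(\lambda)}$ uniformly computes $X_1$ and the restriction of $\bar c$ to $[X_1]^{n+1}$, which we view as an instance of $\RT^{n+1}_k$ through the enumeration of $X_1$. Let $H\subseteq X_1$ be homogeneous for it. Every $s\in F_\rho|H$ is $\sqsubseteq$-comparable with some $u\in[H]^{n+1}$, so $H$ is homogeneous for $c$.

For the converse, let $(Z,\Phi)$ be an instance, with coloring $g$, and let $Y$ be the hierarchy on $\lambda$ over $Z$. By Lemma \ref{lem:transfer}, it suffices to work with a $k$-coloring of the front of any computable clock on $\alpha$.

We first slow $g$ down. For a set $W$, let $p^W(x)$ be the largest $j\leq x$ such that $\Phi^{Z\oplus W}$ halts within $x$ steps on all $(n+1)$-subsets of $\{0,\dots,j\}$, or $0$ if there is no such $j$. For $\vec x=\la x_0,\dots,x_n\ra$ put
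\[
g^W(\vec x)=\Phi^{Z\oplus W}\bigl(p^W(x_0),\dots,p^W(x_n)\bigr)\bmod k
\]
if $0<p^W(x_0)<\dots<p^W(x_n)$, and $g^W(\vec x)=0$ otherwise. This value is computable from $Z$ and $W\cap[0,x_n)$. The function $p^Y$ is nondecreasing and unbounded. So if $H$ is homogeneous for $g^Y$, then $p^Y(H)\setminus\{0\}$ is homogeneous for $g$, and is uniformly computable from $Z^{(\lambda)}\oplus H$.

Use the notation of Subsection \ref{ssec:approx}, and consider the front of the sets
\[
s=\vec x\conc\la a,b\ra\conc r,\qquad r=\la z\ra\conc t\in E_{\beta_{x_n}}.
\]
Its clock counts down from $\lambda+n$ to $\lambda$ along $x_0,\dots,x_{n-1}$. It takes the values $\beta_{x_n}+3$, $\beta_{x_n}+2$, $\beta_{x_n}+1$ at $x_n$, $a$, $b$, and then follows $\epsilon_{\beta_{x_n}}$. Put
\[
c(s)=\bigl(g^{V^t}(\vec x)+\eta(s)\bigr)\bmod k,
\]
where $\eta(s)=1$ if $(a,b)$ looks $\gamma$-short to $r$ for some $\gamma\in D(x_n)$, and $\eta(s)=0$ otherwise.

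Let $H$ be homogeneous for $c$, with color $i$, and let $\vec x\conc\la a,b\ra\subseteq H$. Choose $r\subseteq H$ by Lemma \ref{lem:approx}, with $\beta=\beta'=\beta_{x_n}$ and $N=b$. Every $\la\gamma,e\ra<x_n$ with $\gamma<\lambda$ has $\gamma<\beta_{x_n}$, so $V^t$ and $Y$ agree below $x_n$. Hence
\begin{equation}\label{eq:color}
i\equiv g^Y(\vec x)+\eta^*(x_n,a,b)\pmod k,
\end{equation}
where $\eta^*(x_n,a,b)$ is $1$ if $(a,b)$ is $\gamma$-short for some $\gamma\in D(x_n)$, and $0$ otherwise.

For large $b$ we have $\eta^*=0$. So $g^Y(\vec x)=i$ for all $\vec x\in[H]^{n+1}$. Since $k\geq2$, equation \eqref{eq:color} now forces $\eta^*(x_n,a,b)=0$ for \emph{all} $\vec x\conc\la a,b\ra\subseteq H$. Given $\beta<\lambda$ and $e$, find such a subset of $H$ with $\beta\in D(x_n)$ and $e<a$, and put $f(\beta,e)=b$. By Lemma \ref{lem:modulus}, $Z\oplus H$ uniformly computes $Z^{(\lambda)}$. As $H$ is homogeneous for $g^Y$, it then also computes a homogeneous set for $g$.
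\end{proof}

Say that a principle \emph{codes} a set $C$ if it has a computable instance all of whose solutions compute $C$.

\begin{corollary}\label{cor:degrees}
Let $\alpha=\lambda+n$ and $\rho$ be as above.
\begin{enumerate}
\item If $n=0$, then every computable instance of $\RT^\rho_k$ has a solution computable from $\emptyset^{(\alpha)}$, and $\RT^\rho_k$ codes $\emptyset^{(\alpha)}$.
\item If $n>0$, then every computable instance of $\RT^\rho_k$ has a solution computable from $\emptyset^{(\alpha+1)}$, and some computable instance has no solution computable from $\emptyset^{(\alpha)}$. Moreover $\RT^\rho_k$ codes $C$ if and only if $C\leq_T\emptyset^{(\alpha-1)}$.
\item $\TS^\rho$ codes $C$ if and only if $C\leq_T\emptyset^{(\lambda)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $A=\emptyset^{(\lambda)}$. Item (1) is immediate from Theorem \ref{thm:Wgen}, because an $A$-computable instance of $\RT^1_k$ has an $A$-computable solution.

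Item (2) follows from Theorem \ref{thm:Wgen} and these relativized facts about $A$-computable $k$-colorings of $[\N]^{n+1}$, for $n\geq1$. By Jockusch \cite{Jockusch}, each has a homogeneous set computable from $A^{(n+1)}$; one has none computable from $A^{(n)}$; and one has $A^{(n-1)}\leq_TA\oplus G$ for all its homogeneous sets $G$. By Cholak, Jockusch and Slaman \cite[Section 12]{CJS}, if $C\not\leq_TA^{(n-1)}$, then each has a homogeneous set $G$ with $C\not\leq_TA\oplus G$.

In (3), $\TS^\rho$ codes $A$ by Theorem \ref{thm:thin} and Lemma \ref{lem:transfer}. Suppose that $C\not\leq_TA$. By Wang \cite{Wang}, there is a number $l$, depending only on $n$, such that every finite coloring of $[\N]^{n+1}$ takes at most $l$ values on some infinite $G$ with $C\not\leq_TA\oplus G$. Given a computable instance $c$, apply Theorem \ref{thm:prehom} to the $(l+1)$-coloring $\min(c,l)$, and then apply Wang's theorem to the resulting coloring of $[X_1]^{n+1}$. We obtain a set that is thin for $c$ and does not compute $C$.
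\end{proof}

For Clote's canonical barriers, item (1) goes back to \cite{Clote84}. By (3), $\FS^\rho$ also codes $\emptyset^{(\lambda)}$. The proof of Theorem \ref{thm:rainbow} shows that, for a computable system of fundamental sequences, $\RRT^{!\alpha}_2$ codes $\emptyset^{(\mu)}$ for every limit $\mu<\alpha$. Thus all three principles code arbitrarily high computable transfinite jumps, which answers the question of \cite{CG}.

\section{The hypotheses of the Main Theorem}\label{sec:sharp}

\subsection{Well-foundedness}

In \cite{CVZ}, the statement $\WO(\alpha)$ is part of the conclusion drawn from $\RT^{!\alpha}_k$. Whether it follows depends on a convention. Let $\RT^{\rho,+}_k$ be $\RT^\rho_k$ with the extra requirement that $F_\rho|H$ be nonempty.

\begin{proposition}[$\RCA$]\label{prop:ill}
Let $\alpha$ be an infinite linear order, $\rho$ a uniform clock of rank $\alpha$, and $k\geq2$. Then
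\[
\RT^{\rho,+}_k\leftrightarrow\bigl(\WO(\alpha)\wedge\J(\alpha)\bigr)
\qquad\text{and}\qquad
\RT^{\rho}_k\leftrightarrow\bigl(\WO(\alpha)\to\J(\alpha)\bigr).
\]
\end{proposition}

\begin{proof}
If $\WO(\alpha)$ holds, then $F_\rho|H$ is nonempty for every infinite $H$, and Theorem \ref{thm:general} applies. Otherwise take a descending sequence $\alpha=\gamma_0>\gamma_1>\cdots$ and any infinite $X$. By uniformity we can choose $h_0<h_1<\cdots$ in $X$ so that $\rho(u)\geq\gamma_{|u|}>0$ for all finite $u\subseteq H=\{h_0,h_1,\dots\}$. Then $F_\rho|H=\emptyset$. So $\RT^\rho_k$ holds vacuously, and $\RT^{\rho,+}_k$ fails on the domain $H$.
\end{proof}

Without the extra requirement, therefore, $\RT^{!\alpha}_k$ does not imply $\WO(\alpha)$ unless $\RCA$ already proves it; in particular it does not for $\alpha=\omega^\omega$. The main theorem of \cite{CVZ} should be read with the requirement. In that form, Proposition \ref{prop:ill} extends it to every infinite order with a system of fundamental sequences.

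\subsection{Uniformity}

A \emph{front} is a family of nonempty finite sets such that every infinite set has exactly one initial segment in it. A \emph{barrier} is a front that is an antichain under inclusion. The \emph{height} of a front is the rank of the tree of initial segments of its members. One might hope that Theorem \ref{thm:general} holds for every barrier of height $\alpha$. It does not.

\begin{proposition}\label{prop:counter}
For every computable ordinal $\alpha>0$ there is a computable barrier $B$ of height at least $\alpha$ such that Ramsey's theorem for $B|X$ holds, for all infinite $X$, in every $\omega$-model of $\ACA^+$.
\end{proposition}

\begin{proof}
Let $\prec$ be a computable well-ordering of $\N$ of type $\omega\cdot\alpha$. If $s$ is not $\prec$-decreasing, let $y(s)$ be its first entry that is $\prec$-greater than the preceding entry. Let $B$ consist of those $s$ for which $y(s)$ is defined and $|s|=y(s)+1$.

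A number $y$ can only occur among the first $y+1$ entries of a set, so $B$ is a front. If $s\subseteq t$ are both in $B$, then $y(s)\geq y(t)$, so $|s|\geq|t|$ and $s=t$. Thus $B$ is a barrier.

Every finite $\prec$-decreasing set belongs to the tree of $B$. If its last entry lies in the $\beta$-th copy of $\omega$, it can be extended by an entry from the $\gamma$-th copy, for any $\gamma<\beta$. So the height of $B$ is at least $\alpha$.

In an $\omega$-model of $\ACA^+$, Ramsey's theorem for pairs gives a $\prec$-increasing infinite $X_1\subseteq X$. Then $B|X_1=\{s\subseteq X_1:|s|=s_1+1\}$, which equals $F_\sigma|X_1$ for a clock $\sigma$ on $\omega+1$. Now apply Corollaries \ref{cor:tail} and \ref{cor:upper}.
\end{proof}

The least $\omega$-model of $\ACA^+$ does not contain $\emptyset^{(\omega^2)}$. So Ramsey's theorem for a single barrier, however high, need not imply $\J(\omega^2)$. In the example the height collapses on a subset, and in the following sense this is the only obstruction.

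\begin{proposition}[$\RCA$]\label{prop:dichotomy}
Let $B$ be a front such that, for all infinite $X$, every $2$-coloring of $B|X$ has a homogeneous set. Let $\alpha$ be an infinite well-order with a uniform clock $\rho$ of rank $\alpha$. Then either $\J(\alpha)$ holds, or every infinite $X$ has an infinite subset $H$ such that $B|H=F_\sigma|H$ for some clock $\sigma$ on $\alpha$.
\end{proposition}

\begin{proof}
Color $s\in B|X$ according to whether $\rho(s)=0$, and let $H$ be homogeneous. Suppose first that $\rho>0$ on $B|H$. Put $\sigma(u)=0$ if $u$ has an initial segment in $B$, and $\sigma(u)=\rho(u)$ otherwise. This clock is as required.

Suppose instead that $\rho=0$ on $B|H$. Then every member of $B|H$ extends a member of $F_\rho|H$. So a $2$-coloring of $F_\rho|H$ induces one of $B|H$, and a homogeneous set for the latter is homogeneous for the former. Pulling $\rho$ back along the enumeration of $H$ gives a uniform clock $\rho'$ of rank $\alpha$ for which $\RT^{\rho'}_2$ holds. Theorem \ref{thm:general} gives $\J(\alpha)$.
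\end{proof}

\section{Conclusions and perspectives}

For a uniform front of infinite rank, the rank alone determines the strength of the Ramsey, free set and thin set theorems. For Ramsey's theorem at computable levels, the rank and the number of colors also determine the Weihrauch degree.

We leave three questions open. First, we have not determined the Weihrauch degrees of $\TS^{!\alpha}$, $\FS^{!\alpha}$ and $\RRT^{!\alpha}_2$. Second, our lower bound for rainbows uses the fact that the part of the front above $u$ depends only on $\alpha[u]$, and we do not know for which other uniform fronts it holds. Third, Proposition \ref{prop:dichotomy} does not settle the boundary case of a non-uniform barrier all of whose infinite restrictions have the same additively indecomposable height $\lambda$. Does Ramsey's theorem for such a barrier always imply $\J(\lambda)$?

\end{document}
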